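# The first spectral band of Bismut's hypoelliptic Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nier, Sang and White compared the exponentially small eigenvalues of Bismut's hypoelliptic Laplacian, with friction $1/b$ and potential $V/h$, to those of the Witten Laplacian. They need $b\le ch^2$ when $V$ is a Morse function, and in general a bound on $b$ involving a spectral gap. We prove a comparison for every smooth $V$, in every form degree, for $b\le c\sqrt h$. It covers all eigenvalues with real part below $b^{-2}-C/h$. These eigenvalues are real and semisimple, and they equal the Witten eigenvalues up to a factor $1+O(b^2/h)$. This rate is optimal. We also obtain a semigroup expansion with uniform constants and, on functions, a comparison valid at every friction.

## 1. Introduction

Let $(Q,g)$ be a closed Riemannian manifold of dimension $n$, let $X=T^*Q$, and let $f\in C^\infty(Q;\mathbb R)$. We write $B_b=B_{+,b,f}$ for Bismut's hypoelliptic Laplacian [B], normalized as in [NSW2] and recalled in Section 2. It is a non-self-adjoint, degree-preserving operator on $L^2$ differential forms on $X$. On functions it is the Kramers–Fokker–Planck operator with friction $1/b$. Forms may be twisted by the orientation bundle of $Q$ throughout.

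We compare $B_b$ with half the Witten Laplacian,
$$W=\tfrac12(d_f+d_f^*)^2,\qquad d_f=d+df\wedge .$$
In a given degree $k$, let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $W$, with $\mu_j=+\infty$ if $k>n$. The low temperature regime is $f=V/h$ with $0<h\le 1$.

### Previous results

For a fixed potential, Bismut and Lebeau [BL] proved spectral convergence of $B_b$ to $W$ as $b\to0$.

The best comparison I know that is uniform in $h$, for forms and general potentials, is the main theorem of Nier, Sang and White [NSW2]. They assume that $V$ has finitely many critical values. They use a gap parameter $\varrho_h\le1$ such that
$$\operatorname{Spec}(h^2W)\subset[0,e^{-c/h}]\cup[4\varrho_h,\infty).$$
One can take $\varrho_h=ch$ for Morse functions, and $\varrho_h=e^{-a/h}$ with $a>0$ small in general. For $Cb\le h\varrho_h$ they prove three statements:

- The eigenvalues with real part at most $\varrho_h/h^2$ are real, nonnegative and semisimple. Their number is independent of $h$.
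- They satisfy $\lambda_j=\mu_j\big(1+O((b/(h\varrho_h))^{1/8})\big)$.
- They describe $e^{-tB_b}$ up to a remainder of norm at most $b^{-2}(h^2+t^{-1})e^{-t\varrho_h/h^2}$.

They identify $b\le c\sqrt h$ as the natural condition for Morse functions and leave that case open.

The regime $b\propto\sqrt h$ has been studied under structural assumptions on $V$. On functions, Hérau–Hitrik–Sjöstrand [HHS] and Bony–Le Peutrec–Michel [BLM] give sharp asymptotics of the exponentially small eigenvalues for Morse potentials. Delande [D] treats certain degenerate cases. On forms, Shen [S] treats Morse functions with a metric that is Euclidean in Morse coordinates. In another direction, Wang [W] recently described large-friction eigenvalues and resonances of the scalar operator on $\mathbb R^n$, for a fixed analytic potential with decaying force.

### New results

Set
$$K=1+\|\nabla^2f\|_\infty+\|\nabla^3f\|_\infty^{2/3},\qquad \varepsilon=b^2K .$$
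The gradient of $f$ does not appear. For $f=V/h$ we have $K\le K_V/h$, where $K_V$ is the value of $K$ for $f=V$. Hence $\varepsilon\le K_Vb^2/h$.

**Theorem 1.** *There are constants $C_0,C_1\ge1$, depending only on $(Q,g)$, with the following property. Let $f$ be any smooth real function, assume*
$$C_0\,\varepsilon\le\tfrac12, \tag{1}$$
*and put $\Lambda_b=b^{-2}-C_0K$. In each degree $k\in\{0,\dots,2n\}$:*

*(a) The spectrum of $B_b$ in $\{\operatorname{Re}z<\Lambda_b\}$ consists of finitely many real, nonnegative, semisimple eigenvalues. List them with multiplicity as $\lambda_1\le\dots\le\lambda_\nu$.*

*(b) One has*
$$e^{-C_1\varepsilon}\mu_j\le\lambda_j\le e^{C_1\varepsilon}\mu_j\quad(1\le j\le\nu),\qquad \mu_{\nu+1}\ge e^{-C_1\varepsilon}\Lambda_b .$$
*In particular $\nu=0$ if $k>n$.*

For $f=V/h$ the two theorems compare as follows.

| | [NSW2] | Theorem 1 |
|---|---|---|
| Potential | finitely many critical values | any smooth function |
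| Range | $b\le ch\varrho_h$ | $b\le c\sqrt h$ |
| Eigenvalues | the exponentially small ones | all with $\operatorname{Re}z<b^{-2}-C/h$ |
| Relative error | $O((b/(h\varrho_h))^{1/8})$ | $O(b^2/h)$ |

Even for fixed $f$, Theorem 1 covers a number of eigenvalues of order $b^{-n}$, by Weyl's law.

Let $J$ be the pull-back of forms by $(q,p)\mapsto(q,-p)$.

**Theorem 2.** *Assume (1). Let $0\le\Lambda<\Lambda_b/2$ be arbitrary, and put*
$$\kappa=(1-2b^2\Lambda-C_0\varepsilon)^{-1}.$$
*The spectral subspace of $B_b$ for $[0,\Lambda]$ has a basis of eigenvectors $u_j$, with eigenvalues $\lambda_j$, such that $\langle u_i,Ju_j\rangle=\delta_{ij}$. For all scalars $c_j$ and all $t\ge0$,*
$$\sum|c_j|^2\le\Big\|\sum c_ju_j\Big\|^2\le\kappa\sum|c_j|^2,$$
$$\Big\|e^{-tB_b}-\sum_je^{-t\lambda_j}\langle\,\cdot\,,Ju_j\rangle u_j\Big\|_{L^2\to L^2}\le\kappa^2e^{-t\Lambda}.$$

No spectral gap at $\Lambda$ is assumed. The constant $\kappa^2$ replaces the prefactor $b^{-2}(h^2+t^{-1})$ of [NSW2], and it tends to $1$ as $b^2(\Lambda+K)\to0$. Theorem 2 concerns $L^2$ only; [NSW2] also gives Sobolev bounds in its smaller range of parameters.

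On functions, the restriction on $b$ can be removed.

**Theorem 3.** *In degree $0$, for every smooth $f$ and every $b>0$, the spectrum of $B_b$ in $\{\operatorname{Re}z<1/(2b^2)\}$ is real, nonnegative and semisimple. A $j$-th eigenvalue $\lambda_j(b)$ in this half-plane exists exactly for $b$ in an interval $(0,b_j)$, where $(4\mu_j)^{-1/2}\le b_j\le\infty$. On this interval $b^2\lambda_j$ is nondecreasing, $\lambda_j(1-b^2\lambda_j)$ is nonincreasing, and*
$$\frac{\mu_j}{1+Cb^2K}\le\lambda_j\le\frac{\mu_j}{1-b^2\lambda_j}\le2\mu_j ,$$
*with $C$ depending only on $(Q,g)$.*

Suppose that $V$ has finitely many critical values and $f=V/h$. Le Peutrec, Nier and Viterbo [LNV2] proved that the exponentially small eigenvalues of $W$ in degree $k$ satisfy $-h\log\mu_j\to2\ell_j$ as $h\to0$. Here the $\ell_j\in(0,\infty]$ are the lengths of the bars, in the bar code of $V$, that have an endpoint of degree $k$.

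**Corollary 4.** *For these indices, $-h\log\lambda_j\to2\ell_j$ whenever $b=b(h)\le(2C_0K_V)^{-1/2}\sqrt h$. In degree $0$ it suffices that $\limsup_{h\to0}h\log b\le0$. If $b=o(\sqrt h)$, then $\lambda_j=\mu_j(1+o(1))$ in every degree. In that case the Eyring–Kramers formulas of [LNV1] hold for $B_b$ with the same leading prefactors as for $W$.*

The window and the rate in Theorem 1 are sharp in the following sense.

**Proposition 5.** *Let $Q=\mathbb R/2\pi\mathbb Z$.*

*(i) For every $f$, the number $b^{-2}$ is an eigenvalue of $B_b$ in degree $2$. So $\Lambda_b$ cannot be replaced by a number larger than $b^{-2}$.*

*(ii) There is a Morse function $V$ with the following property. Let $f=V/h$ and $b^2=\tau h$, with $\tau>0$ small and fixed. Then in degree $0$, for some $j=j(h)\in\{2,3\}$,*
$$\lim_{h\to0}\frac{\lambda_j}{\mu_j}=\frac{2}{1+\sqrt{1-4\tau}}\ge1+\tau .$$

### Method

We first show that the mass of each eigenvector in the band is almost Poisson distributed over the levels of the vertical harmonic oscillator. This makes the indefinite form $\langle u,Ju\rangle$ positive on eigenvectors. We then bound the logarithmic derivative of each eigenvalue in $b$ and integrate from $b=0$. No Grushin problem and no parameter-dependent subelliptic estimate is needed.

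Several ingredients are borrowed. The indefinite form comes from [B, BL], and it is used to prove reality of small eigenvalues in [HHS, NSW2]. The elementary reality argument in Theorem 3 is of a standard type for $J$-self-adjoint block operators; see [LS]. The factorization (9) below is modelled on Kramers' derivation of the overdamped equation [Kr]. Differentiating a conjugated differential is the device behind the variation formulas for analytic torsion in [RS, BL].

## 2. Background

Scalar products are linear in the first variable. Let $\mathcal S$ be the space of smooth forms on $X$ that decay rapidly in $p$ with all their derivatives. Put
$$(u|v)=\langle u,Jv\rangle,\qquad A^\dagger=JA^*J,$$
where $A^*$ is the formal adjoint.

The Levi-Civita connection splits $TX$ into horizontal and vertical parts. An orthonormal frame of $Q$ gives horizontal vectors $e_i$, vertical vectors $\hat e_i$, and dual forms $e^i,\hat e^i$. Let $N_V$ be the vertical degree, $\mathcal Y$ the geodesic vector field and $R$ the curvature of $Q$. Set
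$$N=\tfrac12(-\Delta_p+|p|^2-n),\qquad \alpha=N+N_V,\qquad T=\sum_i\hat e^i\wedge\iota_{e_i}.$$
The spectrum of $\alpha$ is $\{0,1,2,\dots\}$, and $J=(-1)^\alpha$.

We use four known facts. The first three are Bismut's identities; see [B], [BL, Chapter 2] and [NSW2, §2.5].

**(F1) Weitzenböck formula.** With $\xi^i=(e^i-\hat e^i)\wedge$ and $w_i=\iota_{e_i+\hat e_i}$,
$$B_b=b^{-2}\alpha+b^{-1}\beta+\gamma,\qquad \beta=-\nabla_{\mathcal Y}+\nabla f\cdot\partial_p,$$
$$\gamma=-\tfrac14\sum\langle R(e_i,e_j)e_k,e_l\rangle\,\xi^i\xi^jw_kw_l-\sum\big(\langle R(p,e_i)p,e_j\rangle-\nabla^2f(e_i,e_j)\big)\xi^iw_j .$$

**(F2) Hodge structure.** On $\mathcal S$,
$$2B_b=\delta\delta^\dagger+\delta^\dagger\delta,\qquad \delta=G_b^{-1}d^XG_b,\qquad G_b=b^{N_V}e^{|p|^2/2+f}e^{T}.$$
The cited sources write $K_bd^XK_b^{-1}$, where $K_b$ dilates the coefficients of a form in $p$. This equals $b^{-N_V}d^Xb^{N_V}$, because $d^X$ commutes with pull-back by the dilation. It follows from (F2) that $B_b$ is symmetric for $(\cdot|\cdot)$ and commutes with $\delta$ and $\delta^\dagger$. Both of these preserve $\mathcal S$.

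**(F3) The effective operator.** The map $U\omega=\pi^{-n/4}e^{-|p|^2/2}\omega$ is an isometry from $L^2$ forms on $Q$ onto $\ker\alpha$, and
$$U^*(\gamma-\beta\alpha^{-1}\beta)U=W .$$

**(F4) Functional analysis at fixed parameters.** There is $b_g>0$, depending only on $(Q,g)$, such that the following holds for every $f$ and every $0<b<b_g$. In degree $0$ it holds for every $b>0$.

- For $c$ large, $B_b+c$ is essentially maximal accretive on $\mathcal S$. The closure of $B_b$, still written $B_b$, has compact resolvent, and its generalized eigenvectors lie in $\mathcal S$.
- The graph norm of $B_b$ is equivalent to $\|u\|+\|Nu\|+\|\nabla_{\mathcal Y}u\|$.
- For real $\tau$, one has $|\tau|^{1/2}\|u\|\le C_{b,f}\big(\|(B_b-i\tau)u\|+\|u\|\big)$.

See [NSW2, Proposition 2.7.2 and the consequences listed after it], with $h=1$. For degree $0$ and all $b$, see [NSW1, Theorem 1.6 and §7]. These results go back to [BL, L]. We use no uniformity in them.

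By (F4), in each half-plane $\operatorname{Re}z\le\Lambda$ the resolvent exists and is bounded outside a compact set. Such a half-plane therefore contains finitely many eigenvalues. Moreover $b\mapsto B_b$ is locally a holomorphic family of type (A) in the sense of [Ka].

*The other sign.* Bismut's operator $B_{-,b,f}$ is obtained from (F1) by replacing $N_V$ with $n-N_V$ and changing the signs of $\nabla_{\mathcal Y}$ and of $\langle R(p,e_i)p,e_j\rangle$. The Hodge star of $X$ conjugates $N_V$ to $n-N_V$. It also conjugates each of the mutually commuting operators $\xi^iw_j$ to $-(\xi^iw_j)^*$. Hence
$$\star B_{-,b,f}\star^{-1}=B_{+,b,-f}^*=JB_{+,b,-f}J .$$
So our results apply to $B_-$ after replacing $(k,f)$ by $(2n-k,-f)$.

### Calculus on the frame bundle

From now on $C$ denotes constants depending only on $(Q,g)$. The same applies to $O(\cdot)$ unless stated otherwise. Through the end of Section 6 these constants do not depend on $C_0$. We shall require $C_0$ to exceed finitely many of them, and also $b_g^{-2}$. Then (1) implies $b<b_g$.

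Let $\mathcal F$ be the orthonormal frame bundle of $Q$. Forms on $X$ are identified isometrically with $O(n)$-equivariant functions
$$\mathcal F\times\mathbb R^n_p\to\Lambda(\mathbb C^n\oplus\mathbb C^n).$$
The standard horizontal vector fields $\nabla_1,\dots,\nabla_n$ on $\mathcal F$ are skew-symmetric. They commute with $p$, with $\partial_p$, and with constant matrices such as $N_V$ and $T$. Also $\nabla_{\mathcal Y}=\sum p_i\nabla_i$. Define
$$a_i=\frac{p_i+\partial_{p_i}}{\sqrt2},\qquad D_i=\frac{\nabla_i+(\nabla_if)}{\sqrt2},\qquad Z_i=a_i-bD_i,\qquad \Gamma=b^2\gamma .$$
Then $[a_i,a_j^*]=\delta_{ij}$, and
$$N=\sum a_i^*a_i,\qquad \beta=\sum(D_i^*a_i-a_i^*D_i),\qquad L:=b^2B_b=\alpha+b\beta+\Gamma .$$
These expressions act on all Schwartz functions on $\mathcal F\times\mathbb R^n$, equivariant or not. The operator $\beta$ is skew-symmetric on all of them.

Write $\|u\|_s=\|(1+N)^{s/2}u\|$, and assume $\varepsilon\le1$. Call an operator *small of order $m$* if it is a polynomial of degree at most $m$ in the $a_i,a_i^*$ whose coefficients are matrix functions on $\mathcal F$ bounded by $C\varepsilon$. Such an operator $P$ satisfies
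$$|\langle Pu,v\rangle|\le C\varepsilon\|u\|_s\|v\|_{m-s}\qquad(s=0,\dots,m). \tag{2}$$
By (F1), $\Gamma$ is small of order $2$. Thus, for every Schwartz function $v$,
$$\big|\operatorname{Re}\langle Lv,v\rangle-\langle\alpha v,v\rangle\big|\le C\varepsilon\|v\|_1^2 . \tag{3}$$

**Lemma 6.** *There are operators $P_i$, small of order $3$, such that $Z_iLu=(L+1)Z_iu+P_iu$ for all $u\in\mathcal S$.*

*Proof.* We have $[a_i,\alpha]=a_i$, $[a_i,\beta]=-D_i$ and $[D_i,\alpha]=0$. Hence
$$[Z_i,L]=Z_i+[a_i,\Gamma]-b[D_i,\Gamma]-b^2\sum_j\big(a_j[D_i,D_j^*]-a_j^*[D_i,D_j]\big).$$
The operator $[a_i,\Gamma]$ is small of order $1$. The coefficients of $b[D_i,\Gamma]=b^3(\nabla_i\gamma)/\sqrt2$ are bounded by
$$Cb^3(\|\nabla R\|_\infty+\|\nabla^3f\|_\infty)\le C\varepsilon^{3/2},$$
so this operator is small of order $2$. Finally,
$$[D_i,D_j]=\tfrac12[\nabla_i,\nabla_j],\qquad [D_i,D_j^*]=\nabla^2f(e_i,e_j)-\tfrac12[\nabla_i,\nabla_j].$$
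The bracket $[\nabla_i,\nabla_j]$ is the vertical vector field on $\mathcal F$ given by the curvature. On the equivariant function $u$ it acts as a linear combination of the operators $p_k\partial_{p_l}$ and of constant matrices, with components of $R$ as coefficients. So on $u$ the last sum, with its factor $b^2$, agrees with an operator that is small of order $3$. ∎

## 3. Eigenvectors in the first band

**Lemma 7.** *There is $\eta_0>0$, depending only on $(Q,g)$, with the following property. Let $u\in\mathcal S$ satisfy $Lu=\zeta u$ and $\|u\|=1$. Suppose that $x=\operatorname{Re}\zeta<1$, and that $\varepsilon$ and*
$$\eta=\frac{\varepsilon}{1-x}$$
*are both at most $\eta_0$. Let $u^V$ be the part of $u$ of positive vertical degree. Then*
$$\langle\alpha u,u\rangle\le x+C\varepsilon,\qquad \|u\|_2\le C,\qquad \|u^V\|_1+\sum_i\|Z_iu\|_1\le C\eta, \tag{4}$$
$$(u|u)=e^{-2x}+O(\eta)\ge\tfrac1{10}. \tag{5}$$

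*Proof.* We decrease $\eta_0$ finitely many times.

*Step 1: first moment.* By (3), $x=\langle\alpha u,u\rangle+O(\varepsilon\|u\|_1^2)$. Hence
$$\|u\|_1^2\le1+\langle\alpha u,u\rangle\le2+C\varepsilon\|u\|_1^2 ,$$
and so $\|u\|_1\le2$. This gives the first inequality in (4), and also $x\ge-C\varepsilon\ge-1$. Put $\sigma=1-x\in(0,2]$. Then $\varepsilon=\sigma\eta\le2\eta$, and
$$N+\sigma\ge\tfrac\sigma2(N+1). \tag{6}$$

*Step 2: the vertical part.* The operators $\alpha$ and $\beta$ preserve the vertical degree. Take the real part of $\langle(L-\zeta)u,u^V\rangle=0$ and use (6) and (2):
$$\tfrac\sigma2\|u^V\|_1^2\le\langle(N+N_V-x)u^V,u^V\rangle=-\operatorname{Re}\langle\Gamma u,u^V\rangle\le C\varepsilon\|u^V\|_1 .$$
Thus $\|u^V\|_1\le C\eta$.

*Step 3: the functions $v_i=Z_iu$.* Lemma 6 gives $(L+1-\zeta)v_i=-P_iu$. Pair this with $v_i$ and use (3), (6) and (2):
$$\big(\tfrac\sigma2-C\varepsilon\big)\|v_i\|_1^2\le C\varepsilon\|u\|_2\|v_i\|_1 .$$
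For $\eta_0$ small this yields
$$\|v_i\|_1\le C\eta\|u\|_2 . \tag{7}$$

*Step 4: second moment.* We have $[N,\beta]=-\sum(D_i^*a_i+a_i^*D_i)$ and
$$bD_iu=a_iu-v_i . \tag{8}$$
Since $\beta$ is skew-symmetric,
$$\operatorname{Re}\langle b\beta u,Nu\rangle=\tfrac b2\langle[N,\beta]u,u\rangle=-\operatorname{Re}\sum_i\langle a_iu,a_iu-v_i\rangle .$$
Now take the real part of $\langle(L-\zeta)u,Nu\rangle=0$ and drop the nonnegative term $\langle N_Vu,Nu\rangle$. By Step 1, (7) and (2),
$$\|Nu\|^2\le C+C\eta\|u\|_2+C\varepsilon\|u\|_2^2 .$$
Since $\|u\|_2\le1+\|Nu\|<\infty$, we get $\|u\|_2\le C$. Together with (7), this proves (4).

*Step 5: the Poisson law.* For $s\in[-1,1]$ let $\Phi(s)=\langle u,s^Nu\rangle$. This function is real and $C^1$, with
$$\Phi(1)=1,\qquad \Phi'(s)=\sum_i\langle a_iu,s^Na_iu\rangle .$$
We use the identity
$$N+b\beta=\sum_i(a_i+bD_i)^*Z_i+b^2\sum_iD_i^*D_i . \tag{9}$$
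Pair $Lu=\zeta u$ with $s^Nu$. As $D_i$ commutes with $s^N$, we find
$$\zeta\Phi(s)=\sum_i\langle v_i,\,a_is^Nu+s^NbD_iu\rangle+\sum_i\langle bD_iu,s^NbD_iu\rangle+\langle(N_V+\Gamma)u,s^Nu\rangle .$$
The operator $s^N$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_1$. By (4) and (8), the first sum is $O(\eta)$ and the second is $\Phi'(s)+O(\eta)$. By Step 2 and (2), the last term is $O(\eta)$. Taking real parts gives
$$\Phi'(s)=x\Phi(s)+O(\eta)\qquad(-1\le s\le1).$$
Since $|x|\le1$, integration gives $\Phi(-1)=e^{-2x}+O(\eta)$.

Finally $J=(-1)^{N+N_V}$, so $|(u|u)-\Phi(-1)|\le2\|u^V\|^2$. As $e^{-2x}>e^{-2}>1/10$, (5) follows. ∎

**Proof of Theorem 1(a).** Take $C_0\ge1/\eta_0$. Let $B_bu=zu$ with $u\ne0$ and $\operatorname{Re}z<\Lambda_b$. Then $\zeta=b^2z$ satisfies $1-\operatorname{Re}\zeta>C_0\varepsilon$. So Lemma 7 applies, and $(u|u)>0$.

Since $z(u|u)=(B_bu|u)$ is real, $z$ is real.

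If $u=(B_b-z)v$ for some $v$, then $(u|u)=(v|(B_b-z)u)=0$, which is impossible. So $z$ is semisimple.

Each of $\delta u$ and $\delta^\dagger u$ is zero or an eigenvector for $z$. Hence
$$2z(u|u)=(\delta u|\delta u)+(\delta^\dagger u|\delta^\dagger u)\ge0, \tag{10}$$
and $z\ge0$. Finiteness follows from (F4). ∎

## 4. Proof of Theorem 2

We have $2\alpha\ge1-J$ and $0\le1-J\le2$. By (3),
$$2\operatorname{Re}\langle Lu,u\rangle\ge2(1-C\varepsilon)\langle\alpha u,u\rangle-2C\varepsilon\|u\|^2\ge(1-4C\varepsilon)\|u\|^2-(u|u).$$
Take $C_0\ge4C$. Then, on the domain of $B_b$,
$$2\operatorname{Re}\langle B_bu,u\rangle\ge\Lambda_b\|u\|^2-b^{-2}(u|u).$$
For $u(t)=e^{-tB_b}u$ and $t_0\le t$, integration gives
$$\|u(t)\|^2\le e^{-\Lambda_b(t-t_0)}\|u(t_0)\|^2+b^{-2}\int_{t_0}^te^{-\Lambda_b(t-s)}(u(s)|u(s))\,ds . \tag{11}$$
By density this holds for all initial data in $L^2$. Note that $\kappa=b^{-2}/(\Lambda_b-2\Lambda)\ge1$.

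Let $\Pi$ be the Riesz projection for the spectrum in $[0,\Lambda]$. Both $\Pi$ and $e^{-tB_b}$ are symmetric for $(\cdot|\cdot)$. The eigenspaces in $\operatorname{Ran}\Pi$ are positive definite for this form, and they are mutually orthogonal. So $\operatorname{Ran}\Pi$ has a $(\cdot|\cdot)$-orthonormal eigenbasis $(u_j)$, and $\Pi=\sum_j(\cdot|u_j)u_j$.

*The range of $\Pi$.* Let $u=\sum c_ju_j$, so that $(u|u)=\sum|c_j|^2$. The solution $u(s)$ exists for all real $s$. For $s\le0$,
$$(u(s)|u(s))\le e^{-2\Lambda s}(u|u).$$
In (11) take $t=0$ and let $t_0\to-\infty$. The first term on the right tends to $0$ because $2\Lambda<\Lambda_b$. We obtain
$$(u|u)\le\|u\|^2\le\kappa\,(u|u),$$
which is the first assertion.

For arbitrary $u$, it follows that
$$\|\Pi u\|^2\le\kappa(\Pi u|\Pi u)=\kappa(\Pi u|u)\le\kappa\|\Pi u\|\|u\| .$$
Hence $\|\Pi\|\le\kappa$ and $(\Pi u|\Pi u)\le\kappa\|u\|^2$. An idempotent $P\ne0,1$ on a Hilbert space satisfies $\|1-P\|=\|P\|$. So $\|1-\Pi\|\le\kappa$ as well.

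*The kernel of $\Pi$.* By (F4), the resolvent of $B_b|_{\ker\Pi}$ is bounded on $\{\operatorname{Re}z\le\Lambda\}$. Let $u\in\ker\Pi$ with $\|u\|=1$. By the Gearhart–Prüss theorem [EN, Theorem V.1.11],
$$S=\sup_{t\ge0}e^{\Lambda t}\|u(t)\|$$
is finite, and clearly $S\ge1$. The symmetry of the semigroup gives
$$(u(s)|u(s))=(u(2s)|u)\le Se^{-2\Lambda s}.$$
Insert this in (11) with $t_0=0$. Writing $\rho=\Lambda_b-2\Lambda$, we get
$$e^{2\Lambda t}\|u(t)\|^2\le e^{-\rho t}+\kappa S(1-e^{-\rho t})\le\kappa S .$$
Thus $S^2\le\kappa S$, so $S\le\kappa$. Therefore $\|e^{-tB_b}(1-\Pi)\|\le\kappa^2e^{-t\Lambda}$. ∎

We record two consequences for $\operatorname{Re}z<\Lambda$:
$$\|(B_b-z)^{-1}\Pi\|\le\frac{\kappa}{\operatorname{dist}(z,\operatorname{Spec}B_b\cap[0,\Lambda])},\qquad \|(B_b-z)^{-1}(1-\Pi)\|\le\frac{\kappa^2}{\Lambda-\operatorname{Re}z}. \tag{12}$$
The first follows by expanding in the basis $(u_j)$. The second, in which the inverse is taken on $\ker\Pi$, follows by Laplace transform.

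## 5. The limit $b\to0$

Fix $f$, a degree $k$ and an index $j$. If there are fewer than $j$ eigenvalues below $\Lambda_b$, set $\lambda_j(b)=\Lambda_b$. The next lemma is the qualitative convergence known from [BL]. We include a short proof in the form we need.

**Lemma 8.** *$\lambda_j(b)\to\mu_j\in[0,\infty]$ as $b\to0$.*

*Proof.* In this proof, constants in $O(\cdot)$ may depend on $f$, $j$ and $\Lambda$. Let $\pi_0=1_{\{0\}}(\alpha)$. It commutes with the $D_i$, and it equals $UU^*$ on forms. We have
$$\beta U\omega=-\sum_i a_i^*D_iU\omega\in\ker(\alpha-1).$$
So (F3) reads
$$\langle W\omega,\omega'\rangle=\sum_i\langle D_iU\omega,D_iU\omega'\rangle+\langle\gamma U\omega,U\omega'\rangle . \tag{13}$$

*Lower limit.* Suppose $\lambda_j(b)\le\Lambda<\infty$ along a sequence $b\to0$. For small $b$ we have $\Lambda<\Lambda_b$. Choose $(\cdot|\cdot)$-orthonormal eigenvectors $u_1,\dots,u_j$ for $\lambda_1,\dots,\lambda_j$, and put $\omega_l=U^*u_l$.

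In Lemma 7, the numbers $x$, $\varepsilon$ and $\eta$ are all $O(b^2)$. Therefore
$$\|u_l\|^2\le10,\qquad u_l=U\omega_l+O(b),\qquad a_iu_l=O(b),\qquad b^{-1}a_iu_l=D_iu_l+O(b).$$
In particular $\langle\omega_l,\omega_m\rangle=\delta_{lm}+O(b)$, which forces $k\le n$. Also $D_iU\omega_l=\pi_0D_iu_l=O(1)$.

Pair $B_bu_l=\lambda_lu_l$ with $U\omega_m$ and use (13):
$$\lambda_l\langle\omega_l,\omega_m\rangle=\sum_i\langle b^{-1}a_iu_l,D_iU\omega_m\rangle+\langle\gamma u_l,U\omega_m\rangle=\langle W\omega_l,\omega_m\rangle+O(b).$$
The min–max principle gives $\mu_j\le\Lambda$. Hence $\liminf\lambda_j(b)\ge\mu_j$.

*Upper limit.* Let $\mu_j<\Lambda<\infty$. Let $\omega_1,\dots,\omega_j$ be orthonormal eigenforms of $W$ for $\mu_1,\dots,\mu_j$. Put
$$\psi_l=U\omega_l+b\psi_l'+b^2\psi_l'',$$
$$\psi_l'=-\alpha^{-1}\beta U\omega_l,\qquad \psi_l''=-\alpha^{-1}(1-\pi_0)(\beta\psi_l'+\gamma U\omega_l).$$
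By (F1) and (F3), $(B_b-\mu_l)\psi_l=O(b)$. By (12), $(1-\Pi)\psi_l=O(b)$. So the $k$-forms $\Pi\psi_l=U\omega_l+O(b)$ are linearly independent for small $b$. Thus $\lambda_j(b)\le\Lambda$ for small $b$. ∎

## 6. Variation of the eigenvalues

A dot denotes $b\,\partial_b$.

**Lemma 9.** *Fix a degree and an interval of values of $b$ on which (F4) holds. Let $\Theta(b)>0$ be continuous. Suppose that every eigenvalue of $B_b$ with real part below $\Theta(b)$ is real, nonnegative and semisimple, with $(\cdot|\cdot)$ positive definite on its eigenspace. Let $\lambda_j(b)$ be the $j$-th such eigenvalue, or $\Theta(b)$ if there are fewer than $j$.*

*Then $\lambda_j$ is continuous. Where $\lambda_j<\Theta$, it has one-sided derivatives, and each has the form*
$$\dot\lambda_j=\frac{(\dot B_bu|u)}{(u|u)}$$
*for some eigenvector $u$ with eigenvalue $\lambda_j$.*

*Proof.* Fix $b_*$ and a number $\Lambda\in(0,\Theta(b_*))$ outside $\operatorname{Spec}B_{b_*}$. For $b$ near $b_*$, the eigenvalues with real part below $\Lambda$ are exactly those inside the circle with diameter $[-1,\Lambda]$. They are the eigenvalues of a holomorphic family of matrices [Ka, VII, §1.3]. So $\min(\lambda_j,\Lambda)$ is continuous at $b_*$. Since $\Lambda$ can be arbitrarily close to $\Theta(b_*)$ and $\lambda_j\le\Theta$, the function $\lambda_j$ is continuous at $b_*$.

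Let $\lambda=\lambda_j(b_*)<\Theta(b_*)$, with Riesz projection $P$. Since $\lambda$ is semisimple, the nearby eigenvalues have the form
$$\lambda+c_l(b-b_*)+o(b-b_*),$$
where the $c_l$ are the eigenvalues of $P(\partial_bB_b)P$ on $\operatorname{Ran}P$ at $b=b_*$ [Ka, II, §2.3]. The projection $P$ is symmetric for $(\cdot|\cdot)$. Hence $c_l=(\partial_bB_bu|u)/(u|u)$ for a corresponding eigenvector $u\in\operatorname{Ran}P$. The one-sided derivatives of $\lambda_j$ are among the $c_l$. ∎

A continuous function whose right derivative is everywhere nonnegative is nondecreasing. So differential inequalities for $\lambda_j$ can be integrated in the usual way.

**Lemma 10.** *Assume (1). Let $E$ be the eigenspace of $B_b$, in all degrees together, for an eigenvalue $\lambda<\Lambda_b$. Put $\eta=\varepsilon/(1-b^2\lambda)$. Then*
$$|(\dot B_bu|u)|\le C(\varepsilon+\eta^2)\,\lambda\,(u|u)\qquad(u\in E).$$

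*Proof.* On $E$ put $|u|=(u|u)^{1/2}$. By (5), this is a Hilbert norm and $\|u\|^2\le10|u|^2$. The operators $\delta$ and $\delta^\dagger$ preserve $E$. By (10), their norms on $(E,|\cdot|)$ are at most $\sqrt{2\lambda}$.

Since $[N_V,T]=T$, differentiating (F2) gives
$$\dot\delta=\delta M-M\delta,\qquad M=G_b^{-1}\dot G_b=e^{-T}N_Ve^T=N_V+T .$$
We bound the two parts of $M$ on $E$. Let $u,v\in E$. By (4),
$$|(N_Vu|v)|\le n\|u^V\|\|v^V\|\le C\eta^2|u||v| .$$
The matrix $T$ commutes with $N$ and $\beta$, so $[L,T]=T+[\Gamma,T]$. Also $([L,T]u|v)=0$, because $u$ and $v$ have the same real eigenvalue and $L$ is symmetric for $(\cdot|\cdot)$. Hence, by (2) and (4),
$$|(Tu|v)|=|([\Gamma,T]u|v)|\le C\varepsilon|u||v| .$$
Thus $|(Mu|v)|\le m|u||v|$ on $E$, with $m=C(\varepsilon+\eta^2)$. It follows that
$$|(\dot\delta u|v)|=|(Mu|\delta^\dagger v)-(M\delta u|v)|\le2m\sqrt{2\lambda}\,|u||v| .$$
Now differentiate the identity $2(B_bu|u)=(\delta u|\delta u)+(\delta^\dagger u|\delta^\dagger u)$, keeping $u\in\mathcal S$ fixed:
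$$(\dot B_bu|u)=\operatorname{Re}(\dot\delta u|\delta u)+\operatorname{Re}(\dot\delta\,\delta^\dagger u|u).$$
For $u\in E$, the right side is at most $8m\lambda|u|^2$ in absolute value. ∎

**Proof of Theorem 1(b).** Use the variable $y=b^{-2}\in[2C_0K,\infty)$. Apply Lemma 9 with $\Theta=y-C_0K$, and put
$$\phi(y)=y-\lambda_j(y)\ge C_0K .$$
The function $\phi$ is continuous, and $j\le\nu$ exactly when $\phi>C_0K$. At such points $\varepsilon=K/y$ and $\eta=K/\phi$. Lemmas 9 and 10 then give
$$|\partial_y\lambda_j|\le C_2\,\frac{\lambda_j}{y}\Big(\frac Ky+\frac{K^2}{\phi^2}\Big), \tag{14}$$
where $C_2\ge1$ does not depend on $C_0$. Our last requirement on $C_0$ is $C_0\ge4C_2$. Since $\lambda_j<y$, the right side of (14) is then at most $2C_2/C_0\le1/2$. So $\partial_y\phi\ge1/2$ wherever $\phi>C_0K$.

Suppose $j\le\nu$ at $y_0$. By the last inequality and continuity,
$$\phi(y)>C_0K+\tfrac12(y-y_0)\qquad\text{for all }y\ge y_0 .$$
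In particular the eigenvalue stays in the band as $b$ decreases to $0$. Moreover
$$\int_{y_0}^\infty\frac1y\Big(\frac Ky+\frac{K^2}{\phi^2}\Big)dy\le\frac K{y_0}+\frac{K^2}{y_0}\cdot\frac2{C_0K}\le\frac{3K}{y_0}.$$
Apply Gronwall's inequality to (14), in both directions, and use Lemma 8. With $C_1=3C_2$ we get
$$e^{-C_1K/y_0}\mu_j\le\lambda_j(y_0)\le e^{C_1K/y_0}\mu_j . \tag{15}$$
This includes the case $\lambda_j=0$, and it shows that $\mu_j$ is finite.

Now let $j=\nu+1$ at $y_0$, so that $\phi(y_0)=C_0K$. We may assume $\mu_j<\infty$. By Lemma 8, $\phi(y)>C_0K$ for large $y$. Let $y_*\ge y_0$ be the largest point where $\phi=C_0K$. Apply (15) at $y>y_*$ and let $y\downarrow y_*$:
$$\mu_j\ge e^{-C_1K/y_*}(y_*-C_0K)\ge e^{-C_1K/y_0}(y_0-C_0K).$$
This is the remaining assertion. ∎

## 7. Functions at every friction

**Proof of Theorem 3.** On functions $N_V=0$ and $\gamma=0$, so $L=N+b\beta$. Let $Lu=\zeta u$ with $\|u\|=1$ and $x=\operatorname{Re}\zeta<1/2$. Put
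$$u_-=\tfrac12(1-J)u,\qquad m=\|u_-\|^2,\qquad r=\langle Nu_-,u_-\rangle .$$
Since $N\ge1$ on functions that are odd in $p$,
$$0\le m\le r\le\langle Nu,u\rangle=x,\qquad (u|u)=1-2m>0,\qquad (Nu|u)=x-2r .$$
As in Section 3, the positivity of $(u|u)$ makes $\zeta$ real and semisimple. The first chain of inequalities shows that it is nonnegative.

Apply Lemma 9 with $\Theta=1/(2b^2)$ on $(0,\infty)$, and put $x(b)=b^2\lambda_j(b)$. We have $\dot L=b\beta=L-N$. So where $x<1/2$, each one-sided derivative has the form
$$\dot x=\frac{(\dot Lu|u)}{(u|u)}=x-\frac{x-2r}{1-2m}=\frac{2(r-xm)}{1-2m}.$$
From $m\le r\le x$ we get
$$0\le\dot x\le\frac{2x(1-m)}{1-2m}\le\frac{2x(1-x)}{1-2x}.$$
Thus, on each component of the open set $\{x<1/2\}$, the function $x$ is nondecreasing and $b^{-2}x(1-x)=\lambda_j(1-b^2\lambda_j)$ is nonincreasing.

A component cannot have a positive left endpoint, since $x$ would equal $1/2$ there. By Lemma 8 the set contains all small $b$. So it is an interval $(0,b_j)$.

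Monotonicity and Lemma 8 give $\lambda_j(1-b^2\lambda_j)\le\mu_j$, which is the upper bound. If $b_j<\infty$, then $x\to1/2$ as $b\uparrow b_j$, and we obtain $1/4\le b_j^2\mu_j$.

For the lower bound put $b_*=(2C_0K)^{-1/2}$. If $b\le b_*$, then $\Lambda_b\ge1/(2b^2)$, and Theorem 1 gives
$$\lambda_j\ge e^{-C_1\varepsilon}\mu_j\ge\frac{\mu_j}{1+C\varepsilon}.$$
If $b_*<b<b_j$, the monotonicity of $x$ gives
$$\lambda_j(b)\ge\frac{b_*^2}{b^2}\lambda_j(b_*)\ge\frac{e^{-C_1/(2C_0)}}{2C_0\,b^2K}\,\mu_j .$$
This proves the lower bound in both cases. ∎

**Proof of Corollary 4.** The first condition on $b$ implies (1), and then $\Lambda_b\ge C_0K\ge1$. For small $h$, an exponentially small $\mu_j$ therefore satisfies $\mu_j<e^{-C_1\varepsilon}\Lambda_b$. So $j\le\nu$, and Theorem 1(b) applies. The factor $e^{C_1\varepsilon}$ is bounded, and it tends to $1$ if $b=o(\sqrt h)$.

In degree $0$, assume only $\limsup h\log b\le0$. Then $b^2\mu_j\to0$, so $b<b_j$ for small $h$. Also $h\log(1+Cb^2K)\to0$. Theorem 3 gives the result. ∎

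## 8. Sharpness

**Proof of Proposition 5.** (i) The form $e^{-f-p^2/2}\,dq\wedge dp$ is annihilated by $N$, $\beta$ and $\gamma$, and it has vertical degree $1$. So it is an eigenvector with eigenvalue $b^{-2}$, in a degree larger than $n=1$.

(ii) Choose $V$ with only two critical points, $0$ and $\pi$, such that $V=q^2/2$ near $0$ and $V''(\pi)=-1$. On functions,
$$W=\tfrac12\big(-\partial_q^2+h^{-2}V'^2-h^{-1}V''\big).$$
By the harmonic approximation [CFKS, Chapter 11], the numbers $h\mu_1,h\mu_2,\dots$ tend to $0,1,1,2,2,\dots$ as $h\to0$.

Let $x=\frac12(1-\sqrt{1-4\tau})$, so that $x(1-x)=\tau=b^2/h$. Put $\Psi=e^{-q^2/(2h)-p^2/2}$. Near $q=0$,
$$L(q\Psi)=-bp\Psi,\qquad L(p\Psi)=p\Psi+\frac bh\,q\Psi .$$
Hence $\psi=\big(q+\frac{b}{1-x}p\big)\Psi$ satisfies $L\psi=x\psi$ there.

Let $\chi(q)$ be a cutoff supported where $V=q^2/2$ and equal to $1$ near $0$. Put
$$z=\frac{x}{b^2}=\frac1{h(1-x)} .$$
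Then, for some $c>0$,
$$\|(B_b-z)\chi\psi\|=b^{-1}\|p\chi'\psi\|=O(e^{-c/h})\,\|\chi\psi\| ,$$
where the constants may depend on $V$ and $\tau$.

For $\tau$ small, (1) holds. Take $\Lambda=\Lambda_b/4\ge1/(8b^2)$. Then $\kappa\le4$, and $z\le\Lambda/2$ for $\tau$ small. By (12), restricted to degree $0$, some eigenvalue satisfies $\lambda_j=z+O(e^{-c/h})$.

By Theorem 1, $h\mu_j\in[1/2,3/2]$ when $\tau$ and $h$ are small. So $j\in\{2,3\}$ and $h\mu_j\to1$. Therefore
$$\frac{\lambda_j}{\mu_j}\longrightarrow\frac1{1-x}=\frac2{1+\sqrt{1-4\tau}}\ge1+\tau .\qquad∎$$
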